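# A short proof of the classification of conformally Kähler Einstein–Maxwell metrics on Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viza de Souza proved that the Hirzebruch surfaces $\mathbb F_1,\dots,\mathbb F_4$ carry conformally Einstein–Maxwell Kähler metrics that are regular ambitoric of hyperbolic type. He also proved that on $\mathbb F_1$ these and LeBrun's metrics are the only ones. We give a short proof of both statements. It can be checked by hand, and it works on every $\mathbb F_k$, $k\ge1$. For existence we write the metric down. For the classification we choose coordinates in which total scalar curvature is a linear form and volume is a quadratic form, so that the Futaki obstruction becomes a linear system.

## 1. Introduction

Let $\mathbb F_k=\mathbb P(\mathcal O\oplus\mathcal O(k))\to\mathbb{CP}^1$, with $k\geq 1$. A *solution* on $\mathbb F_k$ is a pair $(g,f)$, where $g$ is a Kähler metric and $f$ is a positive function, such that

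- $J\nabla f$ is a Killing field, and
- $h=f^{-2}g$ has constant scalar curvature.

The first condition says that the Ricci tensor of $h$ is $J$-invariant. So the metrics $h$ are exactly the conformally Kähler, Einstein–Maxwell metrics [AM, §1.1]. Two solutions are *equivalent* if they differ by a biholomorphism and by constant rescalings of $g$ and $f$.

For $m>1$, let $\Omega_m$ be the Kähler class in which a fibre has area $4\pi$ and the negative section has area $2\pi k(m-1)$. Every Kähler class is a multiple of exactly one $\Omega_m$.

### Previous results

LeBrun [LeB] constructed $U(2)$-invariant solutions, of Calabi type, in every Kähler class. Futaki and Ono [FO1] showed that $f$ must be a critical point of a finite-dimensional functional. By computer algebra they found further critical points for $k\le4$. Viza de Souza then proved the following [V, Theorems 1.1 and 1.2].

> For $k=1,2,3,4$, the surface $\mathbb F_k$ admits toric conformally Einstein–Maxwell Kähler metrics that are regular ambitoric of hyperbolic type. On $\mathbb F_1$, these and LeBrun's metrics are the only conformally Einstein–Maxwell Kähler metrics, up to holomorphic homothety.

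His proof is the only one we know of. Its existence part combines four ingredients:

- the computer-generated critical points of [FO1];
- the twist transform from CR geometry [AC];
- the K-stability of equipoised quadrilaterals [Leg, ACG2];
- the theorem that weighted K-stability implies existence for quadrilaterals [AM, Theorem 5].

Its classification part takes the computer-generated list of critical points for $k=1$ and removes two spurious families by a case analysis. The classification for $k\ge2$ and existence for $k\geq5$ are left open in [V].

### The result

Put $\sigma=k(m^2-1)$ and consider the inequality

$$\sigma>2m+2\sqrt{m^2-1}.\tag{$*$}$$

Dividing by $m^2-1$ shows that, for each $k$, it holds exactly when $m$ exceeds a threshold $m_k$.

**Theorem.** *Let $k\ge1$ and $m>1$.*

**(a)** *If $(*)$ holds, then $\Omega_m$ contains a toric solution $(g,f)$ with $g$ regular ambitoric of hyperbolic type. It is given by (5) and (7) below. The metric $g$ is not holomorphically homothetic to any of LeBrun's metrics.*

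**(b)** *Let $(g,f)$ be a solution in $\Omega_m$ that is not equivalent to one of LeBrun's. Then $(*)$ holds, and $(g,f)$ is equivalent to the solution in* (a).

This contains both theorems of [V] and removes their restrictions on $k$.

### What is new

The proof uses no stability theory, no twist transform and no computer algebra. It uses no result of [V] or [FO1]. The main new step is formula (12), which reduces the search for $f$ to linear algebra. The second is the parametrization (7) by the Kähler class, which makes positivity and smoothness quick to check.

The local metric (5) is the hyperbolic normal form of Apostolov, Calderbank and Gauduchon [ACG1], and goes back to Carter [Ca]. With the choice (7), $h$ is a Riemannian Kerr–Newman–de Sitter metric whose two horizons have equal surface gravity. Compact instantons from that family were studied by Mellor and Moss [MM] and by Chruściel and Hörzinger [CH], and we claim no novelty for $h$ as a Riemannian metric. Lemmas 1 and 2 are also known; we include their short proofs.

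## 2. Background

We quote three facts, all of which are also used in [V]. Throughout, $\Delta=\operatorname{div}\operatorname{grad}$, and repeated indices are summed.

**(F1) Toric Kähler metrics** ([Gui], [Ab1], [Ab2], [ACGT, Proposition 1]). The moment polygon of $(\mathbb F_k,\Omega_m)$ is

$$P=\{(z,w):\ -1\le z\le1,\ \ 0\le w\le k(m-z)\}.$$

Its edges are the zero sets of the *labels*

$$1-z,\qquad 1+z,\qquad w,\qquad k(m-z)-w.\tag{1}$$

The edge $z=1$ corresponds to the negative section.

Over the interior $P^\circ$, a torus-invariant Kähler metric in $\Omega_m$ can be written in action-angle coordinates as

$$g=(H^{-1})_{ij}\,d\mu_i\,d\mu_j+H_{ij}\,dt_i\,dt_j,\qquad \omega=d\mu_i\wedge dt_i.$$

Here $H^{-1}=\operatorname{Hess}u$ for a function $u$, the symplectic potential. The tensor $H$ determines $g$ up to a holomorphic isometry preserving the moment map. The difference of two symplectic potentials is smooth on all of $P$.

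A Kähler metric of this form on $P^\circ\times T^2$ compactifies to such a metric on $\mathbb F_k$ if and only if the following hold: $H$ extends smoothly to $P$; it is nonzero at interior points of the edges; and, for each label $L$,

$$H(dL,\cdot)=0\ \text{ on }\{L=0\},\qquad H(dL,dL)=2L+O(L^2).\tag{2}$$

For invariant functions $\Delta\phi=(H_{ij}\phi_{,j})_{,i}$, and

$$\mathrm{Scal}_g=-\Delta\log\det H=-H_{ij,ij}.\tag{3}$$

**(F2) Torus symmetry** ([La, Theorem 1], [FO2]). For any solution $(g,f)$, the metric $g$ is invariant under a maximal compact torus of automorphisms whose Lie algebra contains $J\nabla f$. Maximal tori are conjugate. Hence every solution in $\Omega_m$ is equivalent to one as in (F1), with $f$ a positive affine function on $P$.

**(F3) LeBrun's solutions** ([LeB, Theorems B and D]). Each $\Omega_m$ contains a $U(2)$-invariant solution of Calabi type. If $k=1$ and $(m+1)/(m-1)>9$, that is $m<5/4$, it contains three inequivalent ones. In all of them $f$ is an affine function of $z$ alone. Two of the three have the same $g$ and different $f$ [KT], which is why we count pairs.

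We also use the conformal change formula in dimension four:

$$\mathrm{Scal}_h=f^2\,\mathrm{Scal}_g-6f^3\Delta(1/f).\tag{4}$$

## 3. Existence

### 3.1. The local metric

Let $A(x)$ and $B(y)$ be positive functions on a region where $x>|y|$. Put $\theta_1=dt_1+y^2dt_2$ and $\theta_2=dt_1+x^2dt_2$, and define

$$
\begin{gathered}
g=\frac{x-y}{x+y}\left(\frac{dx^2}{A}+\frac{dy^2}{B}\right)+\frac{A\,\theta_1^2+B\,\theta_2^2}{(x-y)(x+y)^3},\\[4pt]
\omega=\frac{dx\wedge\theta_1+dy\wedge\theta_2}{(x+y)^2},\qquad f=\frac1{x+y}.
\end{gathered}\tag{5}
$$

This is the normal form of a regular ambitoric structure of hyperbolic type: see [ACG1, Theorem 3 and Definition 8], with $q(x,y)=x+y$.

**Lemma 1.** *The structure $(g,\omega)$ is Kähler, with momenta $\mu_1=-f$ and $\mu_2=xyf$. The metric $h=f^{-2}g$ satisfies*

$$\mathrm{Scal}_h=-\frac{A''(x)+B''(y)}{x^2-y^2}.\tag{6}$$

*Proof.* We have $d\mu_1=f^2(dx+dy)$ and $d\mu_2=f^2(y^2dx+x^2dy)$. So $\omega=d\mu_i\wedge dt_i$, which is closed.

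The pair $(g,\omega)$ defines an almost complex structure whose $(1,0)$-forms are spanned by $\frac{x^2-y^2}{A}dx+i\theta_1$ and $\frac{x^2-y^2}{B}dy+i\theta_2$. The closed forms

$$\frac{x^2dx}{A}-\frac{y^2dy}{B}+i\,dt_1,\qquad -\frac{dx}{A}+\frac{dy}{B}+i\,dt_2$$

have the same span. Hence the structure is integrable, and $g$ is Kähler.

From (5) we read off $\det H=ABf^4$ and

$$\Delta\phi=\frac{(f^2A\phi_x)_x+(f^2B\phi_y)_y}{(x-y)f^3}.$$

Note that $f_x=f_y=-f^2$. By (3) and (4), the quantity $-(x-y)f\,\mathrm{Scal}_h$ is the sum of

$$(f^2A'-4f^3A)_x+6f\,(f^2A)_x=f^2A''$$

and the corresponding term $f^2B''$. This is (6). ∎

### 3.2. The two polynomials

Assume $(*)$, and take

$$\boxed{\;A(x)=(x-m)^2-\frac{(x^2-1)^2}{\sigma^2},\qquad B(y)=1-y^2+\frac{(1-y^2)^2}{\sigma^2}.\;}\tag{7}$$

By (6), $\mathrm{Scal}_h=12/\sigma^2$ is constant. Clearly $B>0$ on $(-1,1)$, with $B(\pm1)=0$ and $B'(\pm1)=\mp2$.

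To factor $A$, put

$$Q(x)=x^2-1-\sigma(x-m).$$

Its discriminant is $(\sigma-2m)^2-4(m^2-1)$, which is positive by $(*)$. Let $r<s$ be its roots. Since $r+s=\sigma>2$ and $Q(1)=\sigma(m-1)>0$, we have $1<r<s$. Now

$$\sigma^2A=-Q\cdot\bigl(2(x^2-1)-Q\bigr).$$

So $A>0$ on $(r,s)$, $A(r)=A(s)=0$, and

$$A'(r)=\frac{2(s-r)(r^2-1)}{\sigma^2},\qquad A'(s)=-\frac{2(s-r)(s^2-1)}{\sigma^2}.\tag{8}$$

We consider (5) over the interior of the rectangle $R=[r,s]\times[-1,1]$. Note that $x>|y|$ on all of $R$.

### 3.3. The moment image is $P$

Put $z=\mu_2-\mu_1=(xy+1)f$. For each $\xi\in\mathbb R$, the function

$$\ell_\xi=\frac{(x-\xi)(y-\xi)}{x+y}=z-\xi+(\xi^2-1)f$$

is affine in the momenta. Define

$$L_\xi=-\frac{2\ell_\xi}{A'(\xi)}\quad(\xi=r,s),\qquad\quad L_\xi=\frac{2\ell_\xi}{B'(\xi)}\quad(\xi=\pm1).$$

Each $L_\xi$ is nonnegative on $R$ and vanishes exactly on the corresponding side. We show that these four functions are the labels (1).

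First, $L_{\pm1}=1\mp z$. Next, for $\xi=r,s$, the equation $Q(\xi)=0$ gives

$$\frac{\ell_\xi}{\xi^2-1}=\frac{z-m}{\xi^2-1}+f-\frac1\sigma.$$

Also $(r^2-1)(s^2-1)=Q(1)Q(-1)=\sigma^2(m^2-1)$. Using (8) and $r+s=\sigma$, we obtain

$$L_r+L_s=\frac{\sigma^2(m-z)}{s-r}\left(\frac1{r^2-1}-\frac1{s^2-1}\right)=\frac{\sigma(m-z)}{m^2-1}=k(m-z).$$

So with $w=L_r$, the four functions are exactly the labels (1).

Since $r^2\ne1$, the pair $(z,w)$ is an invertible affine function of $(\mu_1,\mu_2)$. We make the dual linear change of the angles $t_i$ and take the new angles modulo $2\pi$. As $z$ and $f$ are independent, $\partial_wf\neq0$.

The map $(x,y)\mapsto(\mu_1,\mu_2)$ has Jacobian $(x^2-y^2)f^4\ne0$ on $R$. It is injective, because the momenta determine $x+y$ and $xy$, and $x>y$. By the signs of the $L_\xi$, the map $(z,w)$ sends $R^\circ$ into $P^\circ$ and $\partial R$ into $\partial P$. The image of $R^\circ$ is therefore open and closed in $P^\circ$. Hence $(z,w):R\to P$ is a diffeomorphism.

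### 3.4. Proof of Theorem (a)

**Smoothness.** By (5),

$$H(d\phi,d\psi)=\frac{x+y}{x-y}\,\bigl(A\phi_x\psi_x+B\phi_y\psi_y\bigr).$$

This tensor is smooth on $R\cong P$ and vanishes only at the corners.

On a side $x=\xi$ we have $A=0$, $\partial_y\ell_\xi=0$ and $\partial_x\ell_\xi=(y-\xi)/(y+\xi)$. So $H(d\ell_\xi,\cdot)=0$ on that side, and

$$H(d\ell_\xi,d\ell_\xi)=A'(\xi)(x-\xi)\frac{\xi-y}{\xi+y}+O\bigl((x-\xi)^2\bigr)=-A'(\xi)\,\ell_\xi+O(\ell_\xi^2).$$

On a side $y=\xi$ the same computation gives $H(d\ell_\xi,\cdot)=0$ and $H(d\ell_\xi,d\ell_\xi)=B'(\xi)\,\ell_\xi+O(\ell_\xi^2)$.

By the definition of $L_\xi$, these are the conditions (2). So $g$ extends to a toric Kähler metric on $\mathbb F_k$ in the class $\Omega_m$. The function $f$ is positive and affine on $P$, and $\mathrm{Scal}_h$ is constant. Thus $(g,f)$ is a solution.

**The ambitoric structure.** By (5), $g$ is regular ambitoric of hyperbolic type on the open dense set of free orbits. The opposite Kähler structure is

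$$\frac{h}{(x-y)^2},\qquad \frac{dx\wedge\theta_1-dy\wedge\theta_2}{(x-y)^2},$$

and it too is globally defined. Indeed, $B$ is even, so this structure is the pullback of $(g,\omega)$ by the involution $y\mapsto-y$, which is an isometry of $h$. The non-free orbits have codimension two, so $(\mathbb F_k,h)$ is the metric completion of the set of free orbits. The involution therefore extends to an isometry of $(\mathbb F_k,h)$.

**The metric is not one of LeBrun's.** Every automorphism preserves the negative section, and this section is a round sphere for any $U(2)$-invariant metric.

For our metric the negative section is $y=1$. Its induced metric has the form $df^2/\Theta+\Theta\,dt^2$, where

$$f=\frac1{x+1},\qquad \Theta=\frac{A(x)}{(x-1)(x+1)^3}.$$

The Gauss curvature is $-\frac12\,d^2\Theta/df^2$. Since $A(1)\neq0$, the rational function $\Theta(f)$ has a pole at $f=\frac12$. So it is not a polynomial, and the curvature is not constant. ∎

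## 4. Classification

### 4.1. Reduction to affine functions

On the three-dimensional cone of positive affine functions on $P$, define

$$S(f)=\int_{\partial P}f^{-2}\,d\nu,\qquad V(f)=\int_Pf^{-4}\,dz\,dw.$$

Here $\nu$ is lattice length: a primitive integral vector along an edge has length one. Call $f$ *critical* if the differential of $V$ at $f$ is a multiple of the differential of $S$. This property is unchanged by rescaling $f$.

The first part of the next lemma is due to Futaki and Ono [FO1]. The second is [AM, Theorem 3]. The proof uses Donaldson's integration by parts [Do] and Guan's convexity argument [Gua].

**Lemma 2.** *If $(g,f)$ is a toric solution with $f$ affine on $P$, then $f$ is critical. Moreover, $f$ determines $H$.*

*Proof.* By (3) and (4),

$$\mathrm{Scal}_h=-f^2H_{ij,ij}+6fH_{ij,i}f_{,j}-12H_{ij}f_{,i}f_{,j}=-f^5(f^{-3}H_{ij})_{,ij}.$$

Near an edge, choose lattice affine coordinates whose first coordinate is the label. By (2), along that edge $H_{1j}=0$ and $(f^{-3}H_{1j})_{,j}=2f^{-3}$.

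Let $C$ be the constant $\mathrm{Scal}_h$. Integrating by parts twice gives, for every $\phi\in C^\infty(P)$,

$$\int_Pf^{-3}H_{ij}\phi_{,ij}=2\int_{\partial P}f^{-3}\phi\,d\nu-C\int_Pf^{-5}\phi.\tag{9}$$

Taking $\phi=f$ gives $C=2S(f)/V(f)>0$. Taking $\phi$ to be any affine function shows that the differential of $V$ is $4/C$ times that of $S$. So $f$ is critical.

It follows also that the right side of (9) depends only on $f$ and $\phi$. Let $H$ and $\tilde H$ be two solutions with the same $f$, and let $u$ and $\tilde u$ be their potentials. Take $\phi=\tilde u-u$ in (9) for each of them, and subtract:

$$\int_Pf^{-3}\operatorname{tr}\bigl((H-\tilde H)(\tilde H^{-1}-H^{-1})\bigr)=0.$$

The trace equals $\sum_i(\lambda_i+\lambda_i^{-1}-2)\ge0$, where $\lambda_i>0$ are the eigenvalues of $H$ relative to $\tilde H$. Hence all $\lambda_i=1$, and $H=\tilde H$. ∎

### 4.2. Coordinates in which $S$ is linear and $V$ is quadratic

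Put $\alpha=m-1$ and $\beta=m+1$. Let $a,b,c,d$ be the values of $1/f$ at the consecutive vertices

$$(1,0),\qquad(1,k\alpha),\qquad(-1,k\beta),\qquad(-1,0).$$

Computing the slope of $f$ along the two parallel edges gives

$$k\,\partial_wf=\frac{a-b}{\alpha\,ab}=\frac{d-c}{\beta\,cd}.\tag{10}$$

Define

$$X=ab,\qquad Y=cd,\qquad Z=bc+ad,\qquad U=\alpha X+\beta Y.\tag{11}$$

**Lemma 3.** *We have*

$$\boxed{\;S=kU+2Z,\qquad \frac3k\,V=2m\,XY+UZ.\;}\tag{12}$$

*Proof.* If $1/f$ takes the values $a,b$ at the ends of a segment, the mean of $f^{-2}$ over the segment is $ab$. The edges of $P$ have lattice lengths $k\alpha,\ 2,\ k\beta,\ 2$. This gives the formula for $S$.

If $1/f$ takes the values $a,b,c$ at the vertices of a triangle, direct integration shows that the mean of $f^{-3}$ over the triangle is $abc$. Replace $f$ by $f+\varepsilon$ and differentiate at $\varepsilon=0$. This shows that the mean of $f^{-4}$ is $\frac13abc(a+b+c)$.

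Cut $P$ along the diagonal from the first vertex to the third. The two triangles have areas $k\alpha$ and $k\beta$, so

$$
\begin{aligned}
\tfrac3kV&=\alpha\,abc\,(a+b+c)+\beta\,acd\,(a+c+d)\\
&=\alpha X(Y+Z)+\beta Y(X+Z)+(a+c)\bigl[\alpha\,ab\,(c-d)+\beta\,cd\,(a-b)\bigr].
\end{aligned}
$$

The bracket vanishes by (10), and $\alpha+\beta=2m$. ∎

**Lemma 4.** *The map $f\mapsto(ab,bc,cd)$ is injective and is a local diffeomorphism.*

*Proof.* The diagonals of $P$ cross. So an affine function cannot have strictly alternating signs at the four vertices.

Suppose $f$ and $\tilde f$ have the same image. Then $\tilde f/f$ has vertex values $t,\,t^{-1},\,t,\,t^{-1}$ for some $t>0$. Unless $t=1$, the affine function $\tilde f-f$ alternates in sign. Hence $\tilde f=f$.

Similarly, suppose an affine function $\phi$ lies in the kernel of the differential at $f$. Then $\phi/f$ has vertex values $t,-t,t,-t$ for some real $t$. Hence $t=0$ and $\phi=0$. ∎

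### 4.3. Proof of Theorem (b)

Let $(g,f)$ be any solution in $\Omega_m$. By (F2) and Lemma 2, we may assume that it is toric and that $f$ is critical. The ray $\mathbb R_{>0}f$ then determines the solution up to equivalence.

**Case 1: $\partial_wf\ne0$.** The map $(z,w)\mapsto(z,\,k(m-z)-w)$ is a lattice symmetry of $P$. It only reparametrizes the torus, and it reverses the sign of $\partial_wf$. So we may assume $\partial_wf>0$. By (10), $b<a$ and $c<d$, so

$$bc<ad.$$

Put $T=bc$. Then $Z=T+XY/T$, and $\partial Z/\partial T=1-ad/(bc)\neq0$. By Lemma 4, $(X,Y,Z)$ are local coordinates near $f$.

By (12), criticality now means that, for some $\kappa$,

$$2mY+\alpha Z=\kappa k\alpha,\qquad 2mX+\beta Z=\kappa k\beta,\qquad \alpha X+\beta Y=2\kappa.$$

The first two equations give $X/\beta=Y/\alpha$. Rescale $f$ so that this common value is $1$. The third equation gives $\kappa=\alpha\beta$, and therefore

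$$X=\beta,\qquad Y=\alpha,\qquad Z=\sigma-2m.$$

Since $bc\neq ad$, we have $Z=bc+ad>2\sqrt{XY}$. This is exactly $(*)$.

Moreover, $bc$ is the smaller root of $T^2-ZT+XY$. So $ab$, $bc$ and $cd$ are all determined, and by Lemma 4 so is $f$. Thus Case 1 contains at most one solution up to equivalence. The solution of part (a) has $\partial_wf\ne0$, so it is that one.

**Case 2: $\partial_wf=0$.** Restrict $S$ and $V$ to the two-dimensional family of positive affine functions of $z$. On this family $a=b$ and $c=d$, so

$$U=\alpha a^2+\beta c^2,\qquad Z=2ac,\qquad S=kU+2Z,\qquad \tfrac3kV=\tfrac m2Z^2+UZ.$$

The Jacobian of $(a,c)\mapsto(U,Z)$ is $4(\alpha a^2-\beta c^2)$. It vanishes on exactly one ray.

Off that ray, $(U,Z)$ are local coordinates. Criticality then forces $(Z,\ mZ+U)$ to be proportional to $(k,2)$. Hence

$$\frac2k-m=\frac UZ=\frac{\alpha a^2+\beta c^2}{2ac}>\sqrt{\alpha\beta}=\sqrt{m^2-1}.$$

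The inequality forces $k=1$ and $m<5/4$. The equation is quadratic in $a/c$, so it gives at most two further rays.

Thus Case 2 contains at most three inequivalent solutions if $k=1$ and $m<5/4$, and at most one otherwise. By (F3), LeBrun's solutions belong to Case 2 and attain these numbers. So every solution in Case 2 is equivalent to one of his. ∎

**Remark.** The parameter used in [FO1] and [V] is $p=2/(m+1)$. Their quartic

$$F_k(p)=4k^2(1-p)^2-4kp(1-p)(2-p)+p^4$$

equals $p^4/4$ times the discriminant of $Q$. So $(*)$ says that $p$ lies below the smallest positive root of $F_k$. For $k\le4$ this is the range of Kähler classes treated in [V], and by part (b) the non-Calabi metrics obtained there are the metrics (5), (7).
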